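\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[A short proof for antichains in $\{0,1,2\}^n$]{A short proof of the asymptotic formula for the number of antichains in $\{0,1,2\}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Park and Sarantis determined the number of antichains in $\{0,1,2\}^n$ up to a factor of $1+e^{-\Omega(n)}$. We give a short, self-contained proof of their formula. The main simplification is a weighted count that removes the second approximation stage of Sapozhenko's container method and passes by induction from each layer to the next. A Bonferroni inequality replaces the cluster expansion, and the isoperimetric estimates are proved directly.
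\end{abstract}

\maketitle

\section{Introduction}

For a finite poset $P$, let $\alpha(P)$ be the number of its \emph{antichains}, the subsets that contain no two comparable elements. Dedekind's problem \cite{Ded} concerns the case $P=\{0,1\}^n$. Here Kleitman \cite{Kle} found the asymptotics of $\log\alpha(P)$, and Korshunov \cite{Kor} found those of $\alpha(P)$. Sapozhenko \cite{Sap89} reproved the latter result by his graph container method \cite{Sap87}. Jenssen, Malekshahian and Park \cite{JMP} refined it using the combination of containers and cluster expansion introduced by Jenssen and Perkins \cite{JP}.

For $P=\{0,1,2\}^n$ the graphs between consecutive layers are irregular, and for some time only logarithmic asymptotics were available; see Noel, Scott and Sudakov \cite{NSS}, and \cite{FRT,PST} for products of longer chains. Jenssen, Park and Sarantis \cite{JPS} then obtained an asymptotic formula, settling a question of Sapozhenko. Theirs is the only earlier proof we know of. The purpose of this paper is to give a simpler one.

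\subsection{Main results and strategy}
Write $[3]^n$ for $\{0,1,2\}^n$ with the coordinatewise order. Let $L_j$ be the layer of elements with coordinate sum $j$, and let $\ell_n=|L_n|$. As in \cite{JPS}, an error term $e^{-\Omega(n)}$ may have either sign.

\begin{theorem}[{\cite[Theorem 1.1]{JPS}}]\label{thm:main}
We have
\[
\alpha([3]^n)=\left(1+e^{-\Omega(n)}\right)2^{\ell_n}\exp(T_1+T_2),
\]
where
\begin{align*}
T_1&=2\sum_{0\le k<n/2}\binom{n}{2k+1}\binom{2k+1}{k}2^{-(n-k)},\\
T_2&=\sum_{0\le k<n/2}\binom{n}{2k+1}\binom{2k+1}{k}\left(n^2-3(k+1)n+\frac{k(9k+17)}{4}\right)2^{-2(n-k)}.
\end{align*}
\end{theorem}

On the way we recover the description of typical antichains in \cite[Theorems 1.3 and 1.4]{JPS}, with the same error terms. Given an antichain $I$, join two elements of $I\setminus L_n$ if some element of $L_n$ is comparable to both. The components of this graph are the \emph{polymers} of $I$.

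\begin{theorem}[\cite{JPS}]\label{thm:structure}
Let $I$ be a uniformly random antichain of $[3]^n$.
\begin{enumerate}
\item[(a)] With probability $1-e^{-\Omega(n^2)}$, we have $I\sub L_{n-1}\cup L_n\cup L_{n+1}$.
\item[(b)] With probability $1-e^{-\Omega(n)}$, in addition every polymer of $I$ has at most two elements.
\end{enumerate}
\end{theorem}

As in \cite{JMP,JPS}, we give a polymer the weight $2^{-g}$, where $g$ is the number of elements of $L_n$ that it excludes from the antichain. Our polymers may reach any distance from the middle layer. The only substantial step is Proposition~\ref{prop:tail}, which bounds the total weight of polymers with large $g$. It gives Theorem~\ref{thm:structure} directly. Theorem~\ref{thm:main} is then a calculation with polymers of size one and two. We do not treat the central limit theorem of \cite{JPS}.

\subsection{Methods}

\subsubsection{Graph containers}
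Sapozhenko's method counts sets $A$ in a bipartite graph in three stages; see Galvin's exposition \cite{Gal}. A random sample gives a rough approximation $F$ to the neighborhood $N(A)$. An algorithm refines this to a so-called $\psi$-approximation. Finally $A$ is reconstructed in one of two ways, according to how much of $N(A)$ is still unknown. The container lemmas of \cite{JMP2,JPS} have the same structure.

We retain Sapozhenko's random sample, his use of connectivity to count its outcomes, and his final division into two cases. We omit the refining algorithm, as well as the Lov\'asz--Stein covering lemma used in the first stage. The point is that few edges leave $A$ for vertices outside $F$. If each vertex is penalized exponentially for its edges of this kind, then $A$ receives only a small penalty, while the penalized count of all candidate sets is a product that is at most about $2^{|F|}$. This is the bound that the refinement is normally used to obtain. (Hadas and Peled \cite{HP} recently used sparse random samples in a different way, with entropy, to study regular bipartite graphs.)

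The same product bound survives the addition of all lower layers, by a short induction (Lemma~\ref{lem:product}). Moreover, our count requires no lower bound on degrees in the upper of the two layers, so it applies at every height. These two facts replace the three-layer container lemma of \cite{JPS}, the embedding into a higher dimension, and the successive removal of layers.

\subsubsection{Polymer models and isoperimetry}
In \cite{JPS}, partition functions are estimated by cluster expansions, whose convergence comes from the Koteck\'y--Preiss theorem. Since the weights are positive and only two terms are needed, inclusion--exclusion suffices (Lemma~\ref{lem:second}). The isoperimetric estimates of \cite{JPS} use the Clements--Lindstr\"om theorem, normalized matching, log-concavity, a symmetric chain decomposition and Motzkin numbers. We use double counting and a halving argument instead (Lemma~\ref{lem:iso}). Apart from elementary probability, everything we use is proved below.

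\subsection{Organization}
Section~\ref{sec:prelim} sets up the polymer models and Section~\ref{sec:iso} proves the isoperimetric estimates. Section~\ref{sec:containers} contains the container argument. Theorems~\ref{thm:structure} and~\ref{thm:main} are deduced in Sections~\ref{sec:reduction} and~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large, $\log$ means $\log_2$, and implicit constants are absolute. We write $L_{<j}=\bigcup_{i<j}L_i$, and $m(v)$ for the number of coordinates of $v$ equal to $1$.

\subsection{Consecutive layers}
For $1\le j\le n$, let $\Sigma_j$ be the bipartite graph with parts $X=L_{j-1}$ and $Y=L_j$ in which comparable elements are adjacent. When $j$ is fixed, neighborhoods $N(\cdot)$, degrees $d(\cdot)$, edge counts $e(\cdot,\cdot)$ and distances refer to $\Sigma_j$.

\begin{observation}\label{obs:deg}
Let $x\in X$.
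\begin{enumerate}
\item[(a)] The vector $x$ has more zeros than twos, and $n/2\le d(x)\le n$. If $j=n$, then $d(x)=(n+m(x)+1)/2$.
\item[(b)] Every $y\in N(x)$ has $d(y)\le d(x)$, with strict inequality for at least $m(x)$ of them.
\item[(c)] The vertex $x$ shares at most one neighbor with any other vertex of $X$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose $x$ has $a$ zeros, $m$ ones and $k$ twos. Then $a-k=n-j+1\ge1$ and $d(x)=a+m=(n+m+a-k)/2$, which gives (a). The degree of $y\in Y$ is its number of nonzero coordinates. This is $m+k+1$ if $y$ is obtained from $x$ by raising a zero, and $m+k$ if it is obtained by raising a one, which gives (b). A common neighbor of two vertices of $X$ must be their coordinatewise maximum, which gives (c).
\end{proof}

By (b),
\begin{equation}\label{eq:load}
\sum_{x\in N(y)}\frac1{d(x)}\le 1\qquad\text{for every }y\in Y.
\end{equation}
The idea of handling the irregularity through the inequality $d(y)\le d(x)$ and reciprocal degrees is from \cite[Section 4]{JPS}.

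A set of vertices is \emph{$k$-linked} if it becomes connected when we join its pairs at distance at most $k$. We need the following standard estimate.

\begin{lemma}\label{lem:linked}
A vertex $v$ of $\Sigma_j$ lies in at most $(n+1)^{2ks}$ $k$-linked sets of size at most $s$.
\end{lemma}

\begin{proof}
Walking around a spanning tree lists such a set, with repetitions, as $v=v_0,v_1,\dots,v_{2s}$, where consecutive terms are at distance at most $k$. Each step can be made in at most $(n+1)^k$ ways.
\end{proof}

\subsection{Polymer models}
Let $\cP$ be a finite set with positive weights $w(\gamma)$ and a symmetric \emph{incompatibility} relation $\nsim$ such that $\gamma\nsim\gamma$ for all $\gamma$. A \emph{configuration} is a set of pairwise compatible elements. Its weight is the product of their weights, and $\Xi(\cP)$ is the total weight of all configurations. Ignoring the incompatibilities that involve $\cP\setminus\cQ$ gives
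\begin{equation}\label{eq:discard}
\Xi(\cQ)\le\Xi(\cP)\le\Xi(\cQ)\exp\Big(\sum_{\gamma\in\cP\setminus\cQ}w(\gamma)\Big)\qquad\text{for every }\cQ\sub\cP.
\end{equation}

The next lemma is a relative of the classical alternating bounds for repulsive gases \cite{Lieb}. Its proof integrates occupation probabilities, as in the occupancy method \cite{DJPR}.

\begin{lemma}\label{lem:second}
Let $\sigma(\gamma)=\sum_{\gamma'\nsim\gamma}w(\gamma')$. Then
\[
0\le\ln\Xi(\cP)-\sum_\gamma w(\gamma)+\frac12\sum_\gamma w(\gamma)\sigma(\gamma)\le\frac12\sum_\gamma w(\gamma)\sigma(\gamma)^2.
\]
\end{lemma}

\begin{proof}
Multiply every $w(\gamma)$ by $z\in(0,1]$, call the resulting total weight $\Xi_z$, and choose a configuration $\Lambda$ with probability proportional to its new weight. Let $q(\gamma)$ be the probability that no member of $\Lambda$ is incompatible with $\gamma$. By deleting elements from configurations, we see that
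\[
\PP(\gamma\in\Lambda)=zw(\gamma)q(\gamma),\qquad \PP(\gamma,\gamma'\in\Lambda)\le z^2w(\gamma)w(\gamma')\quad(\gamma\ne\gamma').
\]
The union bound gives $q(\gamma)\ge1-z\sigma(\gamma)$. Inserting this into the second Bonferroni inequality gives
\[
q(\gamma)\le 1-z\sum_{\gamma'\nsim\gamma}w(\gamma')\big(1-z\sigma(\gamma')\big)+\frac{z^2}2\sigma(\gamma)^2.
\]
Now $\frac{d}{dz}\ln\Xi_z=\E|\Lambda|/z=\sum_\gamma w(\gamma)q(\gamma)$. The two bounds and the symmetry of $\nsim$ therefore yield
\[
0\le\frac{d}{dz}\ln\Xi_z-\sum_\gamma w(\gamma)\big(1-z\sigma(\gamma)\big)\le\frac{3z^2}2\sum_\gamma w(\gamma)\sigma(\gamma)^2.
\]
Integrate from $0$ to $1$, using $\Xi_0=1$.
\end{proof}

\subsection{Antichains as configurations}\label{sec:config}
The \emph{shadow} $\partial_jJ$ of a set $J$ consists of the elements of $L_j$ that are comparable or equal to some element of $J$. Split an antichain that avoids $L_j$ into components by joining two elements whenever their shadows in $L_j$ meet.

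For $1\le j\le n$, a \emph{$j$-polymer} is an antichain $J\sub L_{<j}$ with exactly one component. Its weight is $w(J)=2^{-|\partial_jJ|}$, and two $j$-polymers are incompatible if their shadows in $L_j$ meet. Comparable elements have intersecting shadows, so the union of a configuration is an antichain. Thus antichains $J\sub L_{<j}$ correspond bijectively to configurations of $j$-polymers, and the configuration of $J$ has weight $2^{-|\partial_jJ|}$.

From now on, $\cP$ consists of the $n$-polymers and their reflections under $v\mapsto(2,\dots,2)-v$, with weights and incompatibility defined by shadows in $L_n$. Elements on opposite sides of $L_n$ are comparable exactly when their shadows meet. Hence the configurations of $\cP$ correspond to the antichains $J$ that avoid $L_n$. Each such $J$ can be extended by any subset of $L_n\setminus\partial_nJ$, so
\begin{equation}\label{eq:alpha}
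\alpha([3]^n)=2^{\ell_n}\,\Xi(\cP).
\end{equation}
Likewise, $2^{\ell_n}\Xi(\cQ)$ counts the antichains whose polymers all lie in a given $\cQ\sub\cP$.

For an antichain $J\sub L_{<j}$, with $j$ understood, put $A(J)=\partial_{j-1}J\sub X$. Note that $\partial_jJ=N(A(J))$.

\begin{observation}\label{obs:linked}
If $J$ is a $j$-polymer, then $A(J)$ is $2$-linked. If moreover $J\not\sub X$, then $|A(J)|\ge n/2$.
\end{observation}

\begin{proof}
For the first statement it suffices to treat $J=\{v\}$. Given distinct $x,x'\in X$ above $v$, raise a coordinate in which $x$ is smaller than $x'$, and then lower one in which it is larger. This is a path of length two from $x$ to a vertex that is still above $v$ and is closer to $x'$. For the second statement, some element of $\partial_{j-2}J$ lies weakly above an element of $J\setminus X$. It has at least $n/2$ upper neighbors, all in $A(J)$.
\end{proof}

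\section{Isoperimetry}\label{sec:iso}

\begin{lemma}\label{lem:iso}
Let $1\le j\le n$, let $A\sub X$ be nonempty, and put $g=|N(A)|$. Then
\[
\textup{(a)}\quad g-|A|\ge\frac{g}{21n},\qquad\qquad\textup{(b)}\quad |A|\le\frac{4g\log(2g)}{n}.
\]
\end{lemma}

\begin{proof}
(a) It suffices to show that $g\ge(1+\frac1{20n})|A|$. If $d(y)<d(x)$, then $1/d(y)\ge1/d(x)+1/n^2$. So Observation~\ref{obs:deg}(b) gives
\[
g\ge\sum_{x\in A}\sum_{y\in N(x)}\frac1{d(y)}\ge\sum_{x\in A}\Big(1+\frac{m(x)}{n^2}\Big).
\]
This is enough if at least half of the elements of $A$ have $m(x)\ge n/10$. Otherwise at least half have fewer than $n/10$ ones, and hence at least $0.45n$ zeros. Raising one of these zeros produces a vertex with at most $n/10+1$ ones, and each vertex is produced at most that many times. Thus $g\ge\frac{|A|}2\cdot\frac{0.45n}{n/10+1}\ge2|A|$.

(b) We use a halving argument familiar from the hypercube (compare \cite{CFGS}). We claim that a nonempty subgraph of $\Sigma_j$ with minimum degree at least $\delta\in\{0,1,2,\dots\}$ has at least $2^\delta$ vertices. If $\delta\ge1$, some coordinate is not constant on the subgraph. Keep only the vertices on which it takes its least frequent value among those that occur. At most half of the vertices remain. Each loses at most one neighbor, because a vertex of $\Sigma_j$ has at most one neighbor in each coordinate direction. The claim follows by induction.

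The graph induced by $A\cup N(A)$ has at least $|A|n/2$ edges and, by (a), at most $2g$ vertices. Repeatedly deleting vertices of degree less than $|A|n/(4g)$ therefore leaves a nonempty subgraph. By the claim, $2g\ge2^{|A|n/(4g)}$.
\end{proof}

\section{Graph containers}\label{sec:containers}

This section proves our main estimate.

\begin{proposition}\label{prop:tail}
Let $1\le j\le n$, $v\in L_{j-1}$ and $n/2\le h\le n^2$. The $j$-polymers $J$ with $v\in A(J)$ and $|\partial_jJ|\ge h$ have total weight at most $2^{-0.9h}$.
\end{proposition}

We use induction on $j$. \emph{For the rest of the section, fix $j$, and assume that either $j=1$ or the proposition holds for $j-1$.} The hypothesis is used only through the first of the following two lemmas. Its conclusion contains no implicit constant, so the constants below, and the required size of $n$, do not depend on $j$.

\begin{lemma}\label{lem:product}
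Let $S\sub X$, and let $\lambda_x\in[0,1]$ for $x\in S$. Then
\[
\sum_{J}\ \prod_{x\in A(J)}\lambda_x\le e^{|S|/n^3}\prod_{x\in S}(1+\lambda_x),
\]
where the sum is over the antichains $J\sub L_{<j}$ with $A(J)\sub S$. In particular, there are at most $e^{|S|/n^3}2^{|S|}$ such antichains.
\end{lemma}

\begin{lemma}\label{lem:large}
For $g>n^4$, the number of $j$-polymers $J$ with $|\partial_jJ|=g$ is at most $2^{g-g/n^2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tail} assuming Lemmas~\ref{lem:product} and~\ref{lem:large}]
Consider the $j$-polymers with $v\in A(J)$ and $|\partial_jJ|=g\le n^4$. The set $A(J)$ is $2$-linked, and it has size $O(g\log n/n)$ by Lemma~\ref{lem:iso}(b). Lemma~\ref{lem:linked} allows $2^{O(g\log^2n/n)}$ choices for it, and Lemma~\ref{lem:product} then allows at most $3^{|A(J)|}$ choices for $J$. So there are at most $2^{0.05g}$ such polymers. Together with Lemma~\ref{lem:large}, this bounds the total weight by
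\[
\sum_{g\ge h}2^{-0.95g}+\sum_{g>n^4}2^{-g/n^2}=O\big(2^{-0.95h}+n^22^{-n^2}\big),
\]
which is at most $2^{-0.9h}$ since $n/2\le h\le n^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:product}}
Fix $J'=J\setminus X$, and let $B=\partial_{j-1}J'\sub S$. Then $J\cap X$ is an arbitrary subset of $S\setminus B$, and $A(J)=B\cup(J\cap X)$. Since $\lambda_x\le(1+\lambda_x)/2$, the terms with this $J'$ add up to
\[
\prod_{x\in B}\lambda_x\prod_{x\in S\setminus B}(1+\lambda_x)\le2^{-|B|}\prod_{x\in S}(1+\lambda_x).
\]
It remains to show that $\sum_{J'}2^{-|\partial_{j-1}J'|}\le e^{|S|/n^3}$. If $j=1$, then $J'=\emptyset$ and the sum is $1$. Otherwise the sum is the total weight of the configurations of $(j-1)$-polymers $\gamma$ with $\partial_{j-1}\gamma\sub S$. Each such $\gamma$ has $|\partial_{j-1}\gamma|\ge n/2$, and $\partial_{j-2}\gamma$ contains one of the at most $n|S|$ lower neighbors of $S$. By the induction hypothesis these polymers have total weight at most $n|S|2^{-0.45n}\le|S|/n^3$. Now apply \eqref{eq:discard} with $\cQ=\emptyset$.\qed

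\subsection{Fingerprints}
To any set $W\sub X\cup Y$ we associate
\[
F(W)=N\big(N(W\cap Y)\setminus W\big)\sub Y,\qquad S(W)=N(F(W))\cup(W\cap X)\sub X.
\]
The following is a reduced form of Sapozhenko's first approximation \cite{Sap87}; see \cite[Section 5.3]{Gal}.

\begin{lemma}\label{lem:fingerprint}
Let $C\sub X$ be nonempty and $2$-linked, and put $G=N(C)$ and $t=|G|-|C|$. There is a nonempty $8$-linked set $W$, called a \emph{fingerprint} of $C$, such that
\[
|W|=O(t/\sqrt n),\qquad F(W)\sub G,\qquad C\sub S(W)\sub N(G),\qquad e\big(C,Y\setminus F(W)\big)=O(t\sqrt n).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iso}(a), $|G|\le21nt$. For $y\in G$, put
\[
k_y=|N(y)\cap C|,\qquad t_y=1-\sum_{x\in N(y)\cap C}\frac1{d(x)},
\]
so that $\sum_{y\in G}t_y=t$. By \eqref{eq:load} and $d(x)\le n$, we have $t_y\ge|N(y)\setminus C|/n\ge0$. Hence $e(G,X\setminus C)\le nt$. Since $d(x)\ge n/2$, we also have $t_y\ge1-2k_y/n$. Hence at most $2t$ vertices $y\in G$ have $k_y\le n/4$.

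Let $R$ contain each vertex of $G$ independently with probability $n^{-3/2}$, and let $F=N(N(R)\cap C)\sub G$. Then
\begin{equation}\label{eq:size}
\E\big(|R|+|N(R)\setminus C|\big)\le n^{-3/2}\big(|G|+e(G,X\setminus C)\big)=O(t/\sqrt n).
\end{equation}
A vertex $y\in G$ lies outside $F$ exactly when $R$ misses $N(N(y)\cap C)$. By Observation~\ref{obs:deg}, this subset of $G$ has at least $k_y(n/2-1)\ge k_yn/3$ elements. Therefore
\begin{equation}\label{eq:edges}
\E\,e(C,Y\setminus F)\le\sum_{y\in G}k_ye^{-k_y/(3\sqrt n)}\le2t\cdot3\sqrt n+|G|\,ne^{-\sqrt n/12}=O(t\sqrt n),
\end{equation}
where we split the sum according to whether $k_y\le n/4$. By Markov's inequality, we can fix $R$ so that the random variables in \eqref{eq:size} and \eqref{eq:edges} are both at most three times their means. Define
\[
W=R\cup\big(N(R)\setminus C\big)\cup\big(C\setminus N(F)\big).
\]
Each vertex of $C\setminus N(F)$ sends at least $n/2$ edges to $Y\setminus F$, so $|W|=O(t/\sqrt n)$. Since $N(R)\cap C\sub N(F)$, we have $N(R)\setminus W=N(R)\cap C$, and so $F(W)=F$. The inclusions $C\sub S(W)\sub N(G)$ now follow from the definitions.

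Finally, every vertex of $N(F)$ is within distance $3$ of $R$, so every vertex of $C$ is within distance $3$ of $W$. Every vertex of $W$ is within distance $2$ of $C$. As $C$ is nonempty and $2$-linked, $W$ is nonempty and $8$-linked.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}
For a $j$-polymer $J$ with $|\partial_jJ|=g$, put
\[
G=\partial_jJ,\qquad C=\{x\in X:N(x)\sub G\},\qquad t=g-|C|.
\]
Then $A(J)\sub C$ and $N(C)=G$. Every vertex of $C$ shares a neighbor with a vertex of the $2$-linked set $A(J)$, so $C$ is $2$-linked. Assign to $J$ a fingerprint $W$ of $C$.

By Lemma~\ref{lem:iso}(a), $g/(21n)\le t\le g$. Fix $t$, and set $\eta=t\log n/\sqrt n$. Then $g/n^2=O(\eta)$, and also $n=O(\eta)$ because $g>n^4$. By Lemma~\ref{lem:linked}, the number of possible fingerprints is at most
\begin{equation}\label{eq:prints}
3^n(n+1)^{O(t/\sqrt n)}=2^{O(\eta)}.
\end{equation}
Fix a fingerprint $W$ that occurs, and let $M$ be the number of $j$-polymers with these values of $g$, $t$ and $W$. Write $F=F(W)$, $S=S(W)$ and $r=g-|F|$, and note that $|S|\le ng$. We bound $M$ in two ways.

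\medskip
\noindent\emph{First bound: a weighted count.} For $x\in S$, let
\[
u_x=\frac{|N(x)\setminus F|}{d(x)}\in[0,1],\qquad\lambda_x=n^{-3u_x}.
\]
Each of the $M$ polymers has $A(J)\sub S$ and $\sum_{x\in A(J)}u_x\le\frac2n\,e(C,Y\setminus F)=O(t/\sqrt n)$. It therefore contributes at least $2^{-O(\eta)}$ to the sum in Lemma~\ref{lem:product}.

On the other hand, $u\mapsto\log(1+n^{-3u})$ is convex. Comparison with its chord on $[0,1]$ gives $\log(1+\lambda_x)\le1-u_x+2n^{-3}$. Also, by \eqref{eq:load},
\[
\sum_{x\in S}(1-u_x)=\sum_{y\in F}\ \sum_{x\in N(y)\cap S}\frac1{d(x)}\le|F|.
\]
So the right-hand side in Lemma~\ref{lem:product} is at most $2^{|F|+O(|S|/n^3)}$. Since $|S|/n^3\le g/n^2=O(\eta)$, we obtain
\begin{equation}\label{eq:first}
M\le2^{g-r+O(\eta)}.
\end{equation}

\noindent\emph{Second bound: specifying $G$.} The set $G\setminus F$ is an $r$-element subset of $N(S)$, and $|N(S)|\le n^2g$. The number of choices for $G$ is thus at most
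\[
\binom{n^2g}{r}\le n^{4r}(1+n^{-4})^{n^2g}\le n^{4r}e^{g/n^2}.
\]
The set $G$ determines $C$. Lemma~\ref{lem:product}, applied to $C$, then leaves at most $e^{g/n^3}2^{g-t}$ choices for $J$. Hence
\begin{equation}\label{eq:second}
M\le2^{g-t+4r\log n+O(\eta)}.
\end{equation}

Use \eqref{eq:first} if $r\ge t/(5\log n)$, and \eqref{eq:second} otherwise. In both cases $M\le2^{g-t/(5\log n)+O(\eta)}$. Multiplying by \eqref{eq:prints} and using $\eta=o(t/\log n)$, we find at most $2^{g-t/(6\log n)}$ polymers with the given $g$ and $t$. Summing over $g/(21n)\le t\le g$ gives at most
\[
g\,2^{g-g/(126\,n\log n)}\le2^{g-g/n^2},
\]
as $g>n^4$. This proves Lemma~\ref{lem:large} and completes the induction.\qed

\section{Reduction to small polymers -- proof of Theorem~\ref{thm:structure}}\label{sec:reduction}

From now on $j=n$. Let $V=L_{n-1}\cup L_{n+1}$. For $v\in V$, write $d(v)=|\partial_n\{v\}|$ and $w_v=2^{-d(v)}$. For $u,v\in V$, possibly equal, write $u\approx v$ if their shadows in $L_n$ meet. By Observation~\ref{obs:deg}(a) and reflection,
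\begin{equation}\label{eq:degree}
d(v)=(n+m(v)+1)/2\qquad(v\in V).
\end{equation}
Raising or lowering a coordinate by $1$ changes $m$ by $1$, so $u\approx v$ implies $|d(u)-d(v)|\le1$. Since $2^{-1.35}<0.4$, \eqref{eq:degree} also gives
\begin{equation}\label{eq:moment}
\sum_{v\in V}w_v^{2.7}\le\sum_{v\in[3]^n}0.4^{\,n+m(v)}=(0.4\cdot2.4)^n=0.96^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Observation~\ref{obs:deg}(c), every $A\sub L_{n-1}$ satisfies
\begin{equation}\label{eq:codegree}
|N(A)|\ge\sum_{x\in A}d(x)-\binom{|A|}2.
\end{equation}

(a) If an $n$-polymer $J$ is not contained in $L_{n-1}$, then $|A(J)|\ge n/2$ by Observation~\ref{obs:linked}. Applying \eqref{eq:codegree} to $\lceil n/2\rceil$ elements of $A(J)$ gives $|\partial_nJ|\ge n^2/8$. By Proposition~\ref{prop:tail} and reflection, the members of $\cP$ not contained in $V$ have total weight at most $2\cdot3^n2^{-0.9n^2/8}=e^{-\Omega(n^2)}$. Part (a) follows from \eqref{eq:discard} and the correspondence in Section~\ref{sec:config}.

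(b) Let $\cQ$ consist of the members of $\cP$ that lie in $V$ and have at most two elements. If $J\notin\cQ$ is an $n$-polymer, then $A(J)$ is $2$-linked and has at least three elements. It therefore contains distinct $v,v',v''$ with $v\approx v'$ and $v\approx v''$. Applying \eqref{eq:codegree} to these gives $|\partial_nJ|\ge3d(v)-5$. By Proposition~\ref{prop:tail}, reflection and \eqref{eq:moment},
\[
\sum_{\gamma\in\cP\setminus\cQ}w(\gamma)\le\sum_{v\in V}2^{-0.9(3d(v)-5)}=O(0.96^n).
\]
Now \eqref{eq:discard} and \eqref{eq:alpha} give
\begin{equation}\label{eq:reduced}
\alpha([3]^n)=\big(1+O(0.96^n)\big)\,2^{\ell_n}\,\Xi(\cQ),
\end{equation}
which is (b).
\end{proof}

\section{Contribution from small polymers -- proof of Theorem~\ref{thm:main}}\label{sec:small}

By \eqref{eq:reduced}, it remains to show that $\ln\Xi(\cQ)=T_1+T_2+e^{-\Omega(n)}$. We apply Lemma~\ref{lem:second} to $\cQ$.

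Suppose that $v\in\gamma\in\cQ$, and that $\gamma'\in\cQ$ is incompatible with $\gamma$ (possibly $\gamma'=\gamma$). Every element of $\gamma'$ can be reached from $v$ in at most three steps of the relation $\approx$. So, given $v$, there are $n^{O(1)}$ choices for $\gamma$ and $\gamma'$, and $w(\gamma')=O(w_v^{|\gamma'|})$. It follows from \eqref{eq:moment} that
\[
\sum_{\gamma\in\cQ}w(\gamma)\sigma(\gamma)^2\le n^{O(1)}\sum_{v\in V}w_v^3=e^{-\Omega(n)}.
\]
The same bound holds for the terms with $|\gamma|+|\gamma'|\ge3$ in $\sum_\gamma w(\gamma)\sigma(\gamma)=\sum_{\gamma}\sum_{\gamma'\nsim\gamma}w(\gamma)w(\gamma')$. By Observation~\ref{obs:deg}(c), a two-element polymer $\{u,v\}$ has weight $2w_uw_v$. Hence
\begin{align}
\ln\Xi(\cQ)&=\sum_{v\in V}w_v+\sum_{\substack{\{u,v\}\in\cQ\\u\ne v}}2w_uw_v-\frac12\sum_{\substack{(u,v)\in V^2\\u\approx v}}w_uw_v+e^{-\Omega(n)}\notag\\
&=2\sum_{v\in L_{n-1}}w_v+\sum_{v\in L_{n-1}}\beta(v)\,w_v^2+e^{-\Omega(n)},\label{eq:expansion}
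\end{align}
where the second line uses reflection, and
\[
\beta(v)=\sum_{\substack{u\in L_{n-1}\setminus\{v\}\\u\approx v}}\frac{w_u}{w_v}-\sum_{\substack{u\in L_{n+1}\\u\approx v}}\frac{w_u}{w_v}-1.
\]

The remaining calculation is that of \cite[Section 8]{JPS}. For $0\le k<n/2$, there are $\binom n{2k+1}\binom{2k+1}k$ vertices $v\in L_{n-1}$ with $k$ twos. Each has $k+1$ zeros, $m=n-2k-1$ ones, and $w_v=2^{-(n-k)}$. So the first term of \eqref{eq:expansion} is $T_1$.

For such a $v$, a vertex $u$ in the first sum of $\beta(v)$ arises by raising one coordinate and lowering another. A vertex in the second sum arises by raising two coordinates, or by turning a zero into a two. By \eqref{eq:degree}, $w_u/w_v=2^{(m-m(u))/2}$. If two coordinates change, this ratio is $\frac12$, $1$ or $2$ according as neither, one or both of them were ones. If a zero becomes a two, it is $1$. The numbers of vertices $u\approx v$ with each ratio are therefore
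\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
w_u/w_v&1/2&1&2\\\hline
u\in L_{n-1}\setminus\{v\}&k(k+1)&(2k+1)m&m(m-1)\\
u\in L_{n+1}&\binom{k+1}2&(k+1)(m+1)&\binom m2
\end{array}
\]
and so
\[
\beta(v)=\frac{k(k+1)}4+m(m+k-1)-k-2=n^2-3(k+1)n+\frac{k(9k+17)}4.
\]
Thus the second term of \eqref{eq:expansion} is $T_2$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
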